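\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\numberwithin{equation}{subsection}

\def\CC{\mathbb C}\def\GG{\mathbb G}\def\HH{\mathbb H}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\aen{\mathfrak a}\def\gen{\mathfrak g}\def\hen{\mathfrak h}\def\len{\mathfrak l}
\def\Cc{\mathcal C}\def\Ec{\mathcal E}\def\Fc{\mathcal F}\def\Gc{\mathcal G}
\def\Hc{\mathcal H}\def\Kc{\mathcal K}\def\Lc{\mathcal L}\def\Mc{\mathcal M}
\def\Nc{\mathcal N}\def\Oc{\mathcal O}\def\Rc{\mathcal R}\def\Vc{\mathcal V}
\def\Xc{\mathcal X}
\def\on{\operatorname}\def\ol{\overline}\def\wh{\widehat}\def\wt{\widetilde}
\def\lra{\longrightarrow}\def\del{\partial}
\def\ad{\on{ad}}\def\ch{\on{ch}}\def\td{\on{td}}\def\tr{\on{tr}}
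\def\CE{\on{CE}}\def\Dec{\on{Dec}}\def\dR{\on{dR}}\def\Hom{\on{Hom}}
\def\Id{\on{Id}}\def\Pic{\on{Pic}}\def\Spec{\on{Spec}}\def\cl{{\on{cl}}}
\def\dt{\on{det}}
\def\RBun{\mathbb R\mathbf{Bun}}
\def\pf{\noindent{\sl Proof:} }
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title{Levels of higher Kac-Moody algebras on moduli spaces of $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex reductive group and $X$ a smooth projective variety of dimension $n\ge 2$. Faonte, Hennion and Kapranov attach a higher Kac-Moody algebra to every invariant polynomial $P$ of degree $n+1$. When $P$ is the Chern character of a representation, they prove that this algebra acts on a line bundle over the derived moduli space of rigidified $G$-bundles on $X$. We study the group of all $P$ for which such an action exists. We prove that it is closed, find its identity component, and show that it contains all integral characteristic classes. For semisimple $G$ the identity component consists of all decomposable polynomials, with arbitrary complex coefficients, and the quotient is a lattice in $\Hom(\pi_{2n+1}(G),\QQ)$. We compute this lattice for all simply connected groups on all surfaces, and for $SL_r$, $r>2n$, on all $X$. For symplectic groups we show that it depends on $X$.
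\end{abstract}

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

\paragraph{(0.1)} Fix a connected complex reductive group $G$, with Lie algebra $\gen$, and a smooth connected projective variety $X$ of dimension $n$, with a point $x$. If $X$ is a curve and $G$ is simple and simply connected, line bundles on the stack of $G$-bundles are classified by one integer. This integer is the level at which the affine Kac-Moody algebra acts on them \cite{KNR,LS,Fa}. Determinants of cohomology realize only those levels which are Dynkin indices of representations.

From now on $n\geq 2$. Faonte, Hennion and Kapranov \cite{FHK} extended the determinantal part of the above picture to this case. Let $I=\bigoplus I^k$ be the algebra of invariant polynomials on $\gen$. Each $P\in I^{n+1}$ defines a central extension $\wt\gen_P$ of the dg-Lie algebra $\gen_x$ of currents on the punctured formal disk at $x$. The algebra $\gen_x$ acts on the derived moduli space $Y$ of $G$-bundles on $X$ trivialized on the formal disk. For a representation $\phi$ of $G$ put
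\[
P_\phi=\ch_{n+1}(\phi)=\tr(\phi^{n+1})/(n+1)!.
\]
The main theorem of \cite{FHK} says that $\wt\gen_{P_\phi}$ acts on the determinantal line bundle $\dt^\phi$ over $Y$. (We absorb a universal constant into the definition of $\wt\gen_P$; see \S\ref{subsec:levels}.)

Call $P$ a {\em level} if the action of $\gen_x$ lifts to an action of $\wt\gen_P$ on some line bundle over $Y$, with the central element acting by $1$. The levels form a subgroup
\[
\Lambda=\Lambda(G,X)\subset I^{n+1}.
\]
The theorem of \cite{FHK} provides countably many elements of $\Lambda$. Our aim is to describe the whole group.

\paragraph{(0.2)} Let $\Dec\subset I^{n+1}$ be the span of products of invariants of smaller degree. If $H^1(X,\Oc)=0$, put $D=\Dec$. Otherwise let $D\subset I^{n+1}$ be the span of products of invariants of degree $\leq n-1$. For semisimple $G$ we have $D=\Dec$ in both cases. We prove the following for all $G$ and $X$.

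\begin{itemize}
\item[(1)] Every element of
\[
D\,+\,H^{2n+2}(BG,\ZZ)\,+\,\sum\nolimits_\phi\ZZ P_\phi
\]
is a level, and the action integrates to a central extension of the derived current group (Theorems \ref{thm:dec} and \ref{thm:exist}). For $P\in D$ the line bundle can be chosen trivial on the classical moduli stack.

\item[(2)] Conversely, every level satisfies an explicit integrality condition on its differential at a principal nilpotent element (Theorem \ref{thm:quant}).

\item[(3)] The subgroup $\Lambda$ is closed, and its identity component is exactly $D$. Its image in $I^{n+1}/\Dec=\Hom(\pi_{2n+1}(G),\CC)$ is a lattice of full rank in $\Hom(\pi_{2n+1}(G),\QQ)$ (Theorem \ref{thm:structure}).
\end{itemize}

For instance, let $G$ be semisimple. Then all the algebras $\wt\gen_P$ act on line bundles if and only if $n$ is not an exponent of $\gen$.

\paragraph{(0.3)} In several cases we find $\Lambda$ exactly. Here $\ch_{n+1}$ refers to the standard representation.

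\begin{itemize}
\item[(4)] If $X$ is any surface and $G$ is simply connected, then $P$ is a level if and only if it is integral on $\pi_5(G)$ (Theorem \ref{thm:surface}).

\item[(5)] We have $\Lambda=\ZZ\ch_{n+1}+D$ for $SL_r$, $r>2n$, on every $X$, and for every $GL_r$ on $\PP^n$ (Theorem \ref{thm:SL}).

\item[(6)] Let $G=Sp_{2r}$, $r\geq 2^n$ and $n\equiv 3\bmod 4$. Then $\Lambda=\frac12\ZZ\ch_{n+1}+D$ on $\PP^n$, while $\Lambda=\ZZ\ch_{n+1}+D$ on $\PP^1\times\PP^{n-1}$ (Theorem \ref{thm:Sp}).
\end{itemize}

Statements (4) and (5) suggest that, for simply connected $G$, the levels are the polynomials integral on $\pi_{2n+1}(G)$. By (6) this is false, and no description in terms of $G$ and $n$ alone is possible. Outside the cases of Chapter \ref{sec:exact} we determine the lattice in (3) only up to finite index, between the bounds (1) and (2). In particular, we leave open its exact value for $SL_r$ on a general $X$ when $3\leq n<r\leq 2n$.

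\paragraph{(0.4)} Since \cite{FHK}, Gwilliam and Williams \cite{GwW} have realized higher Kac-Moody algebras as symmetries of holomorphic field theories. Gui and Williams \cite{GuW1,GuW2} have classified the central extensions of the higher Witt algebra and of its semidirect product with matrix currents, and have proved a local Riemann-Roch theorem with the Todd class. We know of no earlier treatment, for $n\geq2$, of the question of which extensions act on line bundles.

Several of our tools are borrowed. The use of Goodwillie's theorem to linearize obstructions to deforming Chern classes follows Pridham's work on semiregularity \cite{Pr}. The half-integral levels in (6) are analogs of the Pfaffian bundles of \cite{LS}. Statement (4) has a smooth counterpart in the quantization of the Mickelsson-Faddeev cocycle on the $3$-sphere \cite{Mi}. The mechanism here is different: by Hartogs' theorem the derived current group has the same classical points as the group of jets, and every $\wt\gen_P$ integrates. The integrality conditions come instead from automorphisms of unstable bundles.

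\paragraph{(0.5)} Chapter \ref{sec:levels} recalls the results we use and defines levels. Chapter \ref{sec:exist} constructs actions, by extending characteristic classes to a thickening of the moduli stack and by extracting roots. Chapter \ref{sec:quant} obtains the obstructions from Koszul complexes on $X-\{x\}$. Chapter \ref{sec:exact} contains the exact computations.

\section{Line bundles and their levels}\label{sec:levels}

\subsection{Background on derived cohomology}

\paragraph{A. Conventions.} An {\em algebra} is a commutative dg-algebra over $\CC$ in degrees $\leq0$. It is {\em ordinary} if it lies in degree $0$. A {\em sheaf} is a functor $\Fc$ from algebras to complexes of abelian groups which satisfies \'etale descent. We regard $\Oc$, $\wh\GG_a$ and $\GG_m$ as sheaves by sheafifying, so that $H^1(Z,\GG_m)=\Pic(Z)$ for a prestack $Z$. Any morphism $Z\to Z'$ has relative cohomology groups, with coboundary
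\[
\del:H^i(Z,\Fc)\lra H^{i+1}(Z',Z;\Fc).
\]

Put $\Fc^\cl(A)=\Fc(H^0A)$ and let $\ol\Fc$ be the fiber of $\Fc\to\Fc^\cl$. The cohomology of $Z$ with coefficients in $\Fc^\cl$ depends only on the values of $Z$ on ordinary algebras. So if $Z\to Z'$ is an equivalence on ordinary algebras, then
\be\label{eq:rel}
H^\bullet(Z',Z;\Fc)=H^\bullet(Z',Z;\ol\Fc).
\ee
We write $\Nc=\ol\Oc$. The exponential identifies $\Nc$ with $\ol{\GG_m}$.

\paragraph{B. De Rham cohomology.} Let $\dR$ be the Hodge-completed derived de Rham complex and $F^j$ its Hodge filtration, with $F^j=\dR$ for $j\leq 0$. We use four standard facts.

\begin{itemize}
\item[(D1)] The Hochschild mixed complex of an algebra is naturally and multiplicatively equivalent to its mixed complex of derived forms \cite{TV}. Thus negative cyclic homology is $\prod_jF^j[2j]$, and a perfect complex on $Z$ has Chern characters $\ch_j\in H^{2j}(Z,F^j)$. The class $\ch_1$ is the image of the determinant under $c_1=d\log:\GG_m\to F^1[1]$.

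\item[(D2)] We have $\dR=\dR^\cl$. In view of (D1), this is Goodwillie's theorem on periodic cyclic homology \cite[Lemma I.3.3]{Go}. Hence $d=c_1\circ\exp$ identifies $\Nc$ with $\ol{F^1}[1]$.

\item[(D3)] For an ordinary algebra $A$ of finite type, $\dR(A)$ computes the singular cohomology of $\Spec A$ \cite{Bh}. Locally constant functions embed in $A$, so $F^1(A)$ has cohomology only in positive degrees. Passing to the limit, $H^i(Z,(F^1)^\cl)=0$ for $i\leq0$ whenever the classical truncation of $Z$ is an Artin stack locally of finite type.

\item[(D4)] The $j$th exterior power of the cotangent complex of $BG$ is $S^j\gen^*[-j]$. As $G$ is reductive, $\bigoplus_j H^{2j}(BG,F^j)=I$ as an algebra; cf. \cite[\S1.2]{PTVV}. So $P\in I^j$ and a $G$-bundle $\Ec$ on $Z$ define a class $P(\Ec)\in H^{2j}(Z,F^j)$. For $P=\ch_j(\phi)=\tr(\phi^j)/j!$ this is $\ch_j$ of the vector bundle $\phi(\Ec)$.
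\end{itemize}

\paragraph{C. Formal moduli problems.} Let $\Xc$ be a functor on local Artinian algebras with $\Xc(\CC)=*$. We view it as a prestack by left Kan extension. Let $\len$ be the dg-Lie algebra of the formal moduli problem generated by $\Xc$ \cite{Lu}, and let $\CE_+(\len)=S^{\geq1}(\len[1])$ be its reduced Chevalley-Eilenberg chain complex. For any prestack $Z$,
\be\label{eq:formal}
R\Gamma(Z\times\Xc,Z;\Oc)=\Hom\bigl(\CE_+(\len),R\Gamma(Z,\Oc)\bigr).
\ee
The left side is unchanged if $\Oc$ is replaced by $\wh\GG_a$ or, via the exponential, by $\GG_m$. Indeed, these statements hold for representable $\Xc$ by Koszul duality, and all the terms take colimits in $\Xc$ to limits.

\subsection{Determinantal bundles and levels}\label{subsec:levels}

\paragraph{A. Reminder on \cite{FHK}.} Let $\wh x=\Spec\CC[[z]]$, $z=(z_1,\dots,z_n)$, be the formal disk at $x$. Put $\wh x^\circ=\wh x-\{x\}$, $X^\circ=X-\{x\}$ and
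\[
\Mc=\RBun_G(X),\quad Y=\RBun_G^{\rm rig}(X,x),\quad \Gc=G(\wh x^\circ),\quad \Gc^+=G(\wh x).
\]
Then $\Mc=[Y/\Gc^+]$. The Lie algebras of $\Gc$ and $\Gc^+$ are $\gen_x=\gen\otimes R\Gamma(\wh x^\circ,\Oc)$ and $\gen[[z]]$. We use the following results of \cite{FHK}.

\begin{itemize}
\item[(K1)] $Y$ is the homotopy fiber of $\RBun_G(X^\circ)\to\RBun_G(\wh x^\circ)$ over the trivial bundle. The group $\Gc$ acts on $Y$ as the loop group of the base (\S5.3).

\item[(K2)] Each representation $\phi$ defines a $\GG_m$-gerbe on $\RBun_G(\wh x^\circ)$, trivialized over $\RBun_G(\wh x)$ and over $\RBun_G(X^\circ)$. Over $\Mc$ the two trivializations differ by $\dt^\phi=\det R\Gamma(X,\phi(\Ec))$, where $\Ec$ is the universal bundle (Proposition 5.5.4).

\item[(K3)] For $P\in I^{n+1}$ and a constant $\lambda$, the formula
\[
\gamma_P(a_0f_0,\dots,a_nf_n)=\lambda\,P(a_0,\dots,a_n)\on{Res}(f_0\,df_1\cdots df_n)
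\]
defines a cocycle of total degree $2$ on $\gen_x$. There is $\lambda\neq0$, depending only on $n$, such that the central extension of $\Gc$ given by the gerbe in (K2) has Lie algebra class $\gamma_{P_\phi}$ (Theorem 3.2.1, Corollary 4.3.10, Proposition 5.5.8).
\end{itemize}

We fix this $\lambda$, whose value plays no role, and let $\wt\gen_P$ be the extension defined by $\gamma_P$. Signs are chosen so that the central element acts on $\dt^\phi$ by $1$.

Let $R(G)$ be the representation ring and $I_\QQ=H^\bullet(BG,\QQ)\subset I$. The map
\be\label{eq:ch-onto}
\ch:R(G)\otimes\QQ\lra\bigoplus\nolimits_{j\leq n+1}I^j_\QQ
\ee
is surjective. This is clear for a maximal torus and follows for $G$ by taking Weyl group invariants; cf. \cite[Lemma 3.2.5]{FHK}. In particular the $P_\phi$ span $I^{n+1}$.

\paragraph{B. Definition of levels.} Let $\Hc$ and $\Hc^+$ be the formal groups of $\gen_x$ and $\gen[[z]]$, that is, the completions of $\Gc$ and $\Gc^+$ on Artinian algebras. The cocycle $\gamma_P$ vanishes on $\gen[[z]]$. By \eqref{eq:formal} it defines a class $\gamma_P\in H^2(B\Hc,B\Hc^+;\wh\GG_a)$, linear in $P$.

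The gerbe $\exp\gamma_P$ is the central extension of $\Hc$ by $\GG_m$ with Lie algebra $\wt\gen_P$, split over $\Hc^+$. A trivialization of it over $Y/\Hc$ is the same as a line bundle on $Y$ with an action of $\wt\gen_P$ which lifts that of $\gen_x$ and in which the central element acts by $1$. The splitting descends such a line bundle to $Y/\Hc^+$. So the notion in (0.1) can be stated as follows.

\begin{Defi}\label{def:level}
A {\em line bundle of level $P$} is an element $L\in\Pic(Y/\Hc^+)$ such that $\del L\in H^2(Y/\Hc,Y/\Hc^+;\GG_m)$ is the pullback of $\exp\gamma_P$. We denote by $\Lambda=\Lambda(G,X)$ the group of those $P$ for which such an $L$ exists.
\end{Defi}

By (K2) and (K3), $\dt^\phi$ has level $P_\phi$, possibly after its natural $\Hc^+$-action is twisted by a character of $\gen[[z]]$. For a homomorphism $G'\to G$, the pullback of a line bundle of level $P$ has level $P|_{\gen'}$.

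\section{Construction of actions}\label{sec:exist}

\subsection{Integration to the current group}

For an ordinary algebra $A$, the sequence $z_1,\dots,z_n$ is regular in $A[[z]]$. Since $n\geq2$, removing its zero locus does not change the ring of functions. As $G$ is affine, $\Gc^+\to\Gc$ is an equivalence on ordinary algebras. The same is then true of the first arrow in
\[
\Mc\lra\Mc^\circ:=[Y/\Gc]\lra\RBun_G(X^\circ).
\]
The second arrow extends $\Ec$ from $X^\circ\times\Mc$ to $X^\circ\times\Mc^\circ$.

By \eqref{eq:rel} and (D2), the $\CC$-vector space $V=H^2(\Mc^\circ,\Mc;\Nc)$ is identified with both $H^2(\Mc^\circ,\Mc;\GG_m)$ and $H^3(\Mc^\circ,\Mc;F^1)$. We get coboundaries
\be\label{eq:del}
\del:\Pic(\Mc)\to V,\qquad \del:H^2(\Mc,F^1)\to V,\qquad \del L=\del c_1(L),
\ee
of which the second is $\CC$-linear.

\begin{prop}\label{prop:integrate}
Let $P=\sum a_iP_{\phi_i}$ with $a_i\in\CC$. There is a central extension $\wt\Gc$ of $\Gc$ by $\GG_m$, split over $\Gc^+$, with Lie algebra $\wt\gen_P$. If $L\in\Pic(\Mc)$ satisfies
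\be\label{eq:criterion}
\del L=\sum a_i\,\del\dt^{\phi_i},
\ee
then $\wt\Gc$ acts on $L|_Y$, with $\GG_m$ acting with weight one. In particular $P\in\Lambda$.
\end{prop}

\pf The gerbe of (K2), with its first trivialization, gives a class $\Gamma_\phi$ in $H^2(B\Gc,B\Gc^+;\GG_m)$. By \eqref{eq:rel} this group is the vector space $H^2(B\Gc,B\Gc^+;\Nc)$. Let $\wt\Gc$ be defined by $\Gamma=\sum a_i\Gamma_{\phi_i}$. Restriction to $B\Hc$, followed by $\Nc\to\wh\GG_a$, is $\CC$-linear. So the Lie algebra of $\wt\Gc$ is $\wt\gen_P$ by (K3).

By (K2), the pullback of $\Gamma_\phi$ to $V$ is $\del\dt^\phi$. Thus \eqref{eq:criterion} says that the gerbe $\Gamma$ has a trivialization over $[Y/\Gc]$ which differs over $\Mc$ from the given one by $L$. This is the required action. \qed

\medskip

If \eqref{eq:criterion} holds for some $L$ and some presentation of $P$, we call $P$ an {\em integrable level}. Integrable levels form a group which contains the $P_\phi$.

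\subsection{Decomposable polynomials}

\paragraph{A. Slant products.} Let $U$ be $X$ or $X^\circ$. Write $\CC\langle p\rangle$ for $\CC$ placed in filtration degree $p$. A functional $\sigma$ on $\HH^m(U,\Omega^{\leq p})$ is the same as a homotopy class of filtered maps $\dR(U)\to\CC\langle p\rangle[-m]$. The filtered complex $\dR(U\times\Spec A)$ is the completed tensor product of $\dR(U)$ and $\dR(A)$. So $\sigma\otimes1$ defines maps
\[
H^i(U\times Z,F^j)\lra H^{i-m}(Z,F^{j-p}),\qquad u\mapsto u/\sigma,
\]
natural in the prestack $Z$. We need only a weak form of the Riemann-Roch theorem.

\begin{lem}\label{lem:RR}
There are functionals $\pi_p$ on $\HH^{2p}(X,\Omega^{\leq p})$ such that, for all $\phi$,
\[
c_1(\dt^\phi)=\sum_{p=0}^n\ch_{p+1}(\phi(\Ec))/\pi_p\quad\text{in }H^2(\Mc,F^1).
\]
\end{lem}

\pf The functor $R\Gamma(X,-)$ on perfect complexes induces a map of Hochschild mixed complexes $\pi:HH(X)\to\CC$. Under the K\"unneth equivalence, direct image along $X\times\Spec A\to\Spec A$ induces $\pi\otimes 1$. The homotopy class of $\pi$ is a functional on $HC_0(X)=\bigoplus_p\HH^{2p}(X,\Omega^{\leq p})$. Let $\pi_p$ be its components. By (D1), $\pi\otimes1$ acts on negative cyclic homology as the sum of the slant products with the $\pi_p$, naturally in $A$. The Chern character commutes with dg-functors. Applying this to $\phi(\Ec)$ and taking the component in $F^1[2]$ gives the formula. \qed

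\paragraph{B. Soft classes.} Call a class in $H^\bullet(\Mc,F^1)$ {\em soft} if it is the sum of a class which extends to $\Mc^\circ$ and a class which vanishes in $H^\bullet(\Mc,(F^1)^\cl)$. By (D2) we have $H^\bullet(\Mc,\dR)=H^\bullet(\Mc^\circ,\dR)$. So soft classes form a module over this ring.

Call $P\in I^k$, $1\leq k\leq n+1$, {\em soft} if the classes
\[
P(\Ec)/\sigma\in H^{2k-m}(\Mc,F^1),\qquad\sigma\in\HH^m(X,\Omega^{\leq k-1})^*,
\]
are soft for all $m$ and $\sigma$.

\begin{lem}\label{lem:soft}
(a) If $m\neq n+k-1$, then $P(\Ec)/\sigma$ extends to $\Mc^\circ$.

(b) If $k\leq n-1$, or if $k=n$ and $H^1(X,\Oc)=0$, then every $P\in I^k$ is soft.

(c) A product of soft polynomials, of total degree $\leq n+1$, is soft.
\end{lem}

\pf (a) The local cohomology of $\Omega^j$ at $x$ lies in degree $n$. The space $H^n_x(\Oc)$ is a free module of rank one over $\CC[\del/\del z_1,\dots,\del/\del z_n]$, and $H^n_x(\Omega^\bullet)$ is its Koszul complex. This complex is exact except at its last term. Hence $\HH^m_x(\Omega^{\leq k-1})=0$ for $m\neq n+k-1$. For such $m$, restriction embeds $\HH^m(X,\Omega^{\leq k-1})$ in $\HH^m(X^\circ,\Omega^{\leq k-1})$. Extend $\sigma$ to the larger space and take the slant product on $X^\circ\times\Mc^\circ$.

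(b) By (a) we may assume $m=n+k-1$. Then $P(\Ec)/\sigma$ has degree $k-n+1$. If $k\leq n-1$, it is soft by (D3). If $k=n$, then $\sigma$ lies in $H^n(X,\Omega^{n-1})^*=H^0(X,\Omega^1)$, which vanishes by assumption.

(c) Let $P=P_1P_2$, of degree $k=k_1+k_2$. By Hodge degeneration, $\dR(X)$ is a finite direct sum of filtered complexes $\CC\langle p_\alpha\rangle[-m_\alpha]$, with generators $\omega_\alpha$. So we can write
\[
P_1(\Ec)=\sum\omega_\alpha\otimes a_\alpha,\qquad P_2(\Ec)=\sum\omega_\beta\otimes b_\beta,
\]
with $a_\alpha\in H^\bullet(\Mc,F^{k_1-p_\alpha})$ and $b_\beta\in H^\bullet(\Mc,F^{k_2-p_\beta})$. Then $P(\Ec)/\sigma$ is a linear combination of the images in $H^\bullet(\Mc,F^1)$ of the products $a_\alpha b_\beta$ with $p_\alpha+p_\beta\leq k-1$.

In each such product one of the two filtration indices is positive, say $k_2-p_\beta\geq1$. The image of $b_\beta$ in $H^\bullet(\Mc,F^1)$ is then $P_2(\Ec)/\sigma_\beta$, where $\sigma_\beta$ is the coefficient of $\omega_\beta$, viewed as a functional on $\HH^{m_\beta}(X,\Omega^{\leq k_2-1})$. This class is soft. The image of $a_\alpha b_\beta$ is its product with the image of $a_\alpha$ in $H^\bullet(\Mc,\dR)$, so it is soft too. \qed

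\begin{thm}\label{thm:dec}
Every $P\in D$ is an integrable level. The line bundle can be chosen trivial on the classical truncation of $\Mc$.
\end{thm}

\pf Write $P=\sum a_iP_{\phi_i}$. In Lemma \ref{lem:RR}, the terms with $p<n$ extend to $\Mc^\circ$ by Lemma \ref{lem:soft}(a), so they are killed by $\del$. By \eqref{eq:del},
\[
\sum a_i\,\del\dt^{\phi_i}=\del\bigl(P(\Ec)/\pi_n\bigr).
\]
By Lemma \ref{lem:soft}(b),(c), $P$ is soft. So the right side equals $\del u$ for some $u\in H^2(\Mc,F^1)$ which vanishes in $H^2(\Mc,(F^1)^\cl)$. By (D2), $u=c_1(\exp f)$ for some $f\in H^1(\Mc,\Nc)$. The line bundle $L=\exp f$ satisfies \eqref{eq:criterion} and is trivial on the classical truncation. \qed

\subsection{Integral characteristic classes}

Let $\Mc^{\rm top}$ be the homotopy type of the complex stack underlying $\Mc$.

\begin{lem}\label{lem:root}
Suppose that the degree of $L'\in\Pic(\Mc)$ on every class in $H_2(\Mc^{\rm top},\ZZ)$ is divisible by $N\geq 1$. Then $\frac1N\del L'=\del L$ for some $L\in\Pic(\Mc)$.
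\end{lem}

\pf Consider the fiber sequence of sheaves $\QQ/\ZZ\to\GG_m\to\GG_m\otimes\QQ$. By the comparison of \'etale and singular cohomology,
\[
H^2(\Mc,\QQ/\ZZ)=\Hom(H_2(\Mc^{\rm top},\ZZ),\QQ/\ZZ).
\]
By the Kummer sequence, the image of $\frac1NL'\in H^1(\Mc,\GG_m\otimes\QQ)$ in this group is $\frac1N\deg L'$ modulo $\ZZ$, which is zero. So $\frac1NL'$ is the image of some $L\in\Pic(\Mc)$. Since $\ol{\GG_m\otimes\QQ}=\Nc$, the map $\del:\Pic(\Mc)\to V$ factors through $H^1(\Mc,\GG_m\otimes\QQ)$. \qed

\medskip

A class in $H_2(\Mc^{\rm top},\ZZ)$ is represented by a closed oriented surface $\Sigma$, which gives a topological $G$-bundle $\Ec$ on $X\times\Sigma$. For a line bundle $\Rc$ on $X$, the Riemann-Roch theorem for families gives
\be\label{eq:degree}
\deg_\Sigma\det R\Gamma(X,\phi(\Ec)\otimes\Rc)=\int_{X\times\Sigma}\ch(\phi(\Ec))\ch(\Rc)\td(X).
\ee

\begin{thm}\label{thm:exist}
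Every element of $D+H^{2n+2}(BG,\ZZ)+\sum_\phi\ZZ P_\phi$ is an integrable level. Here integral cohomology is replaced by its image in $I^{n+1}$.
\end{thm}

\pf It remains to treat an integral class $P$. By \eqref{eq:ch-onto} there are $N\geq1$ and a virtual representation $\xi$ with $\ch_j(\xi)=0$ for $j\leq n$ and $\ch_{n+1}(\xi)=NP$. By \eqref{eq:degree}, the degree of $\dt^\xi$ on $\Sigma$ is $N\int_{X\times\Sigma}P(\Ec)\in N\ZZ$. Lemma \ref{lem:root} gives a solution of \eqref{eq:criterion}. \qed

\section{Quantization of the level}\label{sec:quant}

\subsection{Null classes}

\paragraph{A. A vanishing criterion.} Fix a point $y\in Y(\CC)$, with underlying bundle $E$, and put
\[
\hen=H^0(X,\ad E)\subset\gen[[z]],\qquad\len=R\Gamma(X^\circ,\ad E).
\]

\begin{Defi}
A class $v\in H^i(X,\ad E)$, $i=0,1$, is {\em null} if its image in the homology of $\CE_+(\len)$ is zero.
\end{Defi}

For a subalgebra $\aen\subset\hen$, let $\Cc(\aen)=\ad E\otimes\Lambda^\bullet\aen$ be the chain complex of $\aen$ with coefficients in $\ad E$. It is a bounded complex of vector bundles, with differential
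\begin{align*}
b(u\otimes a_1\wedge\cdots\wedge a_p)={}&\sum_j(-1)^{j-1}[u,a_j]\otimes\cdots\wh{a_j}\cdots\\
&+\sum_{j<l}(-1)^{j+l}u\otimes[a_j,a_l]\wedge\cdots\wh{a_j}\cdots\wh{a_l}\cdots.
\end{align*}

\begin{lem}\label{lem:null}
If $v$ vanishes in $\HH^i(X^\circ,\Cc(\aen))$, then $v$ is null.
\end{lem}

\pf Use the Thom-Sullivan model of $\len$ for a finite affine covering. It contains $\aen$ as a dg-Lie subalgebra, and $\len\otimes\Lambda^\bullet\aen$ computes $R\Gamma(X^\circ,\Cc(\aen))$. Multiplication $\len[1]\otimes S^\bullet(\aen[1])\to\CE_+(\len)$ is a chain map extending the inclusion of $\len[1]$. \qed

\medskip

We will combine this with Lichtenbaum's theorem \cite{Kl}. Since $X^\circ$ is irreducible and not proper,
\be\label{eq:licht}
H^j(X^\circ,\Fc)=0\quad\text{for $j\geq n$ and every coherent sheaf $\Fc$.}
\ee

\paragraph{B. Linearity.} Let $\wh Y$ be the formal moduli problem of $Y$ at $y$, and put $\Xc^+=\wh Y/\Hc^+$, $\Xc=\wh Y/\Hc$. By (K1), the action groupoid of $\Hc$ on $\wh Y$ is the \v Cech nerve of the map from $\wh Y$ to the deformation functor of $E|_{X^\circ}$. So the formal moduli problem generated by $\Xc$ has Lie algebra $\len$.

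Put $\Theta_0=B\wh\GG_a$ and $\Theta_1=\Spec\CC[\epsilon]/\epsilon^2$. A class $v\in H^i(X,\ad E)$ gives a map $\Theta_i\to\Xc^+$. For $i=0$ it comes from a formal one-parameter subgroup of the stabilizer of $y$. For $i=1$ it comes from a chosen tangent vector to $Y$ lifting $v$.

Suppose we are given a prestack $Z$ and a commutative square
\be\label{eq:square}
\vcenter{\xymatrix{Z\times\Xc^+\ar[r]\ar[d]&Y/\Hc^+\ar[d]\\ Z\times\Xc\ar[r]&Y/\Hc.}}
\ee
By \eqref{eq:formal}, $\Pic(Z\times\Theta_i)=\Pic(Z)\oplus H^i(Z,\Oc)$. For $L\in\Pic(Y/\Hc^+)$ let $w_L(v)\in H^i(Z,\Oc)$ be the second component of its pullback.

\begin{prop}\label{prop:linear}
If $v$ is null, there is a $\CC$-linear map $w_v:I^{n+1}\to H^i(Z,\Oc)$ such that $w_L(v)=w_v(P)$ for every line bundle $L$ of any level $P$.
\end{prop}

\pf Consider the exact sequence
\[
H^1(Z\times\Xc,Z)\lra H^1(Z\times\Theta_i,Z)\buildrel\del\over\lra H^2(Z\times\Xc,Z\times\Theta_i).
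\]
It is the same for the coefficients $\GG_m$, $\wh\GG_a$ and $\Oc$, so it is a sequence of vector spaces. By \eqref{eq:formal} the first map is evaluation on the class of $v$ in $\CE_+(\len)$, hence zero. So $\del$ is injective. By Definition \ref{def:level}, $\del w_L(v)$ is the pullback of $\gamma_P$, which is linear in $P$. Since levels span $I^{n+1}$, the claim follows. \qed

\paragraph{C. Integrality.} Except in \S\ref{subsec:structure}, we take $i=0$ and the tautological square with $Z$ a point. Then $w_L:\hen\to\CC$ is the character by which $\hen$ acts on the fiber $L_y$. Fix a maximal torus $T$, with coroot lattice $Q^\vee$.

\begin{lem}\label{lem:integral}
Let $t\in Q^\vee$. Suppose that $E$ and its trivialization come from the centralizer of $t$, so that $t\in\hen$. Then $w_L(t)\in\ZZ$ for every $L\in\Pic(Y/\Hc^+)$. For $L=\dt^\phi$ this integer is the supertrace of $t$ on $H^\bullet(X,\phi(E))$.
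\end{lem}

\pf Let $G'$ be the simply connected cover of $[G,G]$. The pullback of $L$ along the orbit map $G'\to Y$, $g\mapsto gy$, carries an action of the Lie algebra of $G'$ lifting translations. This is a flat connection. The orbit map is constant on the one-parameter subgroup $t:\GG_m\to G'$, so the monodromy along $t(S^1)$ is $\exp(\pm2\pi i\,w_L(t))$. It is trivial because $G'(\CC)$ is simply connected.

The second assertion holds for the natural $\Hc^+$-action on $\dt^\phi$. A twist by a character does not affect it, since $t\in[\gen,\gen]$. \qed

\medskip

Below, the trivialization is always chosen as in the lemma. If such a $t$ is null, then $w_t$ takes integer values on $\Lambda$. By Theorem \ref{thm:dec} it then vanishes on the vector space $D$.

\subsection{The principal nilpotent}\label{subsec:principal}

Choose a Chevalley basis of $[\gen,\gen]$. Let $e$ be the sum of the simple root vectors and $\rho$ the half-sum of the positive coroots. Let $\gen(j)$ be the $j$-eigenspace of $\ad\rho$.

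Choose $N\geq1$ such that $N\rho$ is a cocharacter of $T$, for instance $N=2$. Choose a line bundle $\Lc_0$ on $X$ such that $\Lc=\Lc_0^N$ is ample and globally generated, and put $\deg\Lc=\int_Xc_1(\Lc)^n$. Let $E$ be the $G$-bundle induced from $\Lc_0$ by $N\rho$. Then
\[
\ad E=\bigoplus\nolimits_j\gen(j)\otimes\Lc^j.
\]

\begin{lem}\label{lem:koszul}
Let $m\in\{n-1,n\}$, $f\in\gen(-m)$, $t=(\ad e)^mf$ and $\alpha\in H^{n-m}(X,\Oc)$. Let $\aen\subset\hen$ be a subalgebra containing $e\otimes H^0(X,\Lc)$. Then $\alpha t$ vanishes in $\HH^{n-m}(X^\circ,\Cc(\aen))$. In particular it is null.
\end{lem}

\pf The Koszul complex with terms $\Lc^{-p}\otimes\Lambda^pH^0(X,\Lc)$ is exact. Let $\Kc$ be its subcomplex formed by the terms with $p\leq m$. Then $\Kc$ is quasi-isomorphic to $\Rc[m]$ for a vector bundle $\Rc$. So $\HH^{n-m}(X^\circ,\Kc)=0$ by \eqref{eq:licht}. The elements $es$, $s\in H^0(X,\Lc)$, commute with each other. Therefore
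\[
u\otimes s_1\wedge\cdots\wedge s_p\,\longmapsto\,\bigl((\ad e)^{m-p}f\bigr)u\otimes(-es_1)\wedge\cdots\wedge(-es_p)
\]
is a chain map $\Kc\to\Cc(\aen)$. It sends $1\in\Oc$ to $t$. \qed

\medskip

Let $B$ be an operator on the space of $\phi$ which commutes with $\gen$. We have $\exp(s\ad e)\rho=\rho-se$. Hence $(\ad\phi(e))^m\phi(\rho)^j$ is zero for $j<m$ and equals $m!\,(-\phi(e))^m$ for $j=m$. By invariance of the trace, for $t=(\ad e)^mf$ we get
\be\label{eq:trace}
\tr\bigl(B\phi(t)\phi(\rho)^j\bigr)=
\begin{cases}0,&j<m,\\ m!\,\tr\bigl(B\phi(f)\phi(e)^m\bigr),&j=m.\end{cases}
\ee

\begin{thm}\label{thm:quant}
Let $P\in\Lambda$. For every $f\in\gen(-n)$ with $(\ad e)^nf\in Q^\vee$,
\[
n!\,\deg\Lc\cdot dP_e(f)\in\ZZ.
\]
\end{thm}

\pf The element $t=(\ad e)^nf$ is null by Lemma \ref{lem:koszul}. Let $h$ be the Hilbert polynomial of $\Lc$; its leading coefficient is $\deg\Lc/n!$. By Lemma \ref{lem:integral} and \eqref{eq:trace},
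\[
w_t(P_\phi)=\tr\bigl(\phi(t)h(\phi(\rho))\bigr)=\deg\Lc\cdot\tr\bigl(\phi(f)\phi(e)^n\bigr)=n!\,\deg\Lc\cdot(dP_\phi)_e(f).
\]
The $P_\phi$ span $I^{n+1}$. So Proposition \ref{prop:linear} gives $w_t(P)=n!\deg\Lc\cdot dP_e(f)$ for all $P$. For $P\in\Lambda$ this is an integer by Lemma \ref{lem:integral}. \qed

\medskip

By Kostant's theorem \cite[Theorem 9]{Ko}, the differentials at $e$ of homogeneous free generators of $I$ are linearly independent. Invariants of positive degree vanish at $e$. For $P\in I^{m+1}$, invariance under $\rho$ shows that $dP_e$ vanishes on $\gen(j)$ for $j\neq-m$. So the kernel of
\be\label{eq:kostant}
I^{m+1}\lra\gen(-m)^*,\qquad P\mapsto dP_e,
\ee
consists exactly of the decomposable polynomials. This map is defined over $\QQ$.

\subsection{The structure of the group of levels}\label{subsec:structure}

\begin{thm}\label{thm:structure}
(a) The image of $\Lambda$ in $I^{n+1}/\Dec$ is a lattice of full rank in the rational subspace $\Hom(\pi_{2n+1}(G),\QQ)$.

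(b) $\Lambda$ is a closed subgroup of $I^{n+1}$ with identity component $D$.
\end{thm}

\pf (a) Theorem \ref{thm:quant} applies to each Chevalley basis vector $f$ of $\gen(-n)$. By \eqref{eq:kostant}, the image of $\Lambda$ is finitely generated and consists of rational points. It contains the images of the $P_\phi$, which span.

(b) By Theorem \ref{thm:dec}, we must show that $\Lambda/D$ is discrete. If $D=\Dec$, this follows from (a). So assume that $J=\Pic^0(X)$ is nonzero.

Let $S$ be the moduli space of line bundles in $J$ equipped with a flat connection and a trivialization at $x$. It is the universal vector extension of $J$, with kernel $W=H^0(X,\Omega^1)$, and all regular functions on it are constant \cite{Br}. The horizontal section trivializes each of these line bundles over $\wh x$. Adding $\omega\in W$ to the connection multiplies this section by $\exp(-\int_x\omega)$.

Let $\zeta$ be a central cocharacter of $G$. Twisting by $\zeta$ defines a map $S\times Y\to Y$, equivariant for a homomorphism $W\times\Gc\to\Gc$ which sends $W$ to $\Gc^+$. We get a square \eqref{eq:square} with $Z=S/\wh W$, where $\wh W$ is the formal group of $W$. By the relative Poincar\'e lemma, $H^1(Z,\Oc)=H^1(J,\Oc)$. This is the Lie algebra of the dual abelian variety $J^\vee$.

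Take $E$ as in \S\ref{subsec:principal}, a Chevalley basis vector $f\in\gen(1-n)$, and $t=(\ad e)^{n-1}f\in Q^\vee$. Twisting the $T$-bundle $E$ by $\zeta$ and by $t$ gives a map $S\times S\to Y$. Let $L$ have level $P$. As $S\to J$ is a bundle of affine spaces, the pullback of $L$ to $S\times S$ comes from a unique $L_0\in\Pic(J\times J)$. It defines a homomorphism
\[
\psi_L:J\lra J^\vee,\qquad a\mapsto L_0|_{J\times a}\otimes L_0^{-1}|_{J\times0}.
\]
Along the first factor, the pullback of $L$ has two $\wh W$-actions, one from $\Hc^+$ and one from $L_0$. They differ by a linear map $W\to\Oc(S\times S)=\CC$, that is, by a line bundle pulled back from $Z$. For $\alpha\in H^1(X,\Oc)$, lift $\alpha t$ to $Y$ using a tangent vector to the second factor $S$. Then
\[
w_L(\alpha t)=d\psi_L(\alpha).
\]
By Lemma \ref{lem:koszul} and Proposition \ref{prop:linear}, $d\psi_L$ is a $\CC$-linear function of $P$.

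We compute this function on $L=\dt^\phi$. The homomorphism $\psi_L$ corresponds to the component of $c_1(L_0)$ in $H^1(J)\otimes H^1(J)$. Let $p_1,p_2$ be the Chern classes of the two Poincar\'e bundles on $X\times J\times J$. By Riemann-Roch and \eqref{eq:trace}, that component is
\[
\sum_\mu\mu(\zeta)\mu(t)\int_Xp_1p_2\exp\bigl(\mu(\rho)c_1(\Lc)\bigr)\td(X)=\tr\bigl(\phi(\zeta)\phi(f)\phi(e)^{n-1}\bigr)\,\theta.
\]
Here $\mu$ runs over the weights of $\phi$, and $\theta=\int_Xp_1p_2\,c_1(\Lc)^{n-1}$. By the hard Lefschetz theorem, $\theta$ defines a nonzero homomorphism $J\to J^\vee$. Write $\nabla_\zeta$ for the derivative in the direction $\zeta$. The last trace is $(n-1)!\,d(\nabla_\zeta P_\phi)_e(f)$. By linearity, for every $L$ of level $P$,
\[
d\psi_L=(n-1)!\,d(\nabla_\zeta P)_e(f)\cdot d\theta.
\]
Now $\Hom(J,J^\vee)$ is discrete in the space of linear maps between the Lie algebras. So the functional $P\mapsto d(\nabla_\zeta P)_e(f)$ takes a discrete set of values on $\Lambda$.

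Let $\zeta$ and $f$ run over bases, and add the functionals used in (a). It remains to see that the common kernel of these finitely many functionals lies in $D$. Choose the generators of $I$ of degree $\geq2$ to be constant along the center of $\gen$, and let $R_j$ be those of degree $n$. An element of the kernel is decomposable. So it has the form $P=\sum l_jR_j+P'$, with $l_j\in I^1$ and $P'\in D$. Modulo decomposable polynomials, $\nabla_\zeta P=\sum l_j(\zeta)R_j$. By \eqref{eq:kostant} with $m=n-1$, all $l_j(\zeta)$ vanish. Hence $P\in D$. \qed

\section{Exact computations}\label{sec:exact}

\subsection{Linear groups}

Let $G$ be $SL_r$ or $GL_r$. Then $I^{n+1}=\CC\ch_{n+1}+\Dec$, and the sum is direct for $r>n$.

\begin{prop}\label{prop:resolution}
Let $E=E_0\oplus\cdots\oplus E_n\oplus E'$ be a $G$-bundle, viewed as a vector bundle. Suppose there is a resolution
\[
0\to\Kc_n\buildrel\delta_n\over\lra\cdots\buildrel\delta_1\over\lra\Kc_0\lra\Oc_x\to0,\qquad\Kc_i=E_i^{\oplus m_i},
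\]
of the skyscraper sheaf at $x$. Then $t=\sum(-1)^im_i\Id_{E_i}$ lies in $Q^\vee$ and is null, and $w_t(\ch_{n+1})=1$. Hence $\ell\ch_{n+1}+P'$, with $P'\in D$, is a level only if $\ell\in\ZZ$.
\end{prop}

\pf The trace of $t$ is the rank of $\Oc_x$, which is zero. Its supertrace on $H^\bullet(X,E)$ is $\chi(\Oc_x)=1$. So we only have to prove that $t$ is null.

We use a variant of the trace map of cyclic homology. Write $\delta_j$ as a matrix with entries in $\Hom(E_j,E_{j-1})\subset\hen$. For a local homomorphism $u:\Kc_i\to\Kc_{i+p}$, $p\geq0$, also written as a matrix, put
\[
\Phi(u)=(-1)^i\sum_{a_0,\dots,a_p}u_{a_pa_0}\otimes(\delta_{i+1})_{a_0a_1}\wedge\cdots\wedge(\delta_{i+p})_{a_{p-1}a_p}.
\]
Let $p\geq1$ and apply $b$. Two of the $\delta$-factors commute unless they are adjacent, and the brackets of adjacent factors sum to zero because $\delta^2=0$. The only other contributions come from $u\delta_{i+1}$ and $\delta_{i+p}u$. Thus
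\[
b\,\Phi(u)=-\Phi(u\delta)+(-1)^p\Phi(\delta u)=(-1)^p\Phi([\delta,u]).
\]
Consider the subcomplex of $\mathcal End(\Kc)|_{X^\circ}$ formed by the terms with $p>0$ and the cycles with $p=0$. It is acyclic, since $\Kc$ is exact on $X^\circ$. Up to signs depending on $p$, $\Phi$ is a chain map from it to $\Cc(\hen)$. For $SL_r$, note that the values of $\Phi$ are traceless: they are off-diagonal for $p>0$ and locally boundaries for $p=0$. Since $\Phi(\Id)=t$, Lemma \ref{lem:null} applies. \qed

\begin{lem}\label{lem:small}
On any $X$ there is a resolution as above in which $E_0,\dots,E_{n-1}$ are line bundles and $E_n$ has rank at most $n$.
\end{lem}

\pf Fix a very ample $\Oc(1)$. Choose an exact sequence $\Kc_{n-1}\to\cdots\to\Kc_0\to\Oc_x\to0$ with $E_i=\Oc(-a_i)$ and $a_0<\cdots<a_{n-1}$. The kernel $\Rc$ of $\delta_{n-1}$ is an $n$th syzygy, so it is locally free, of some rank $s$. If $s\leq n$ we are done.

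Otherwise take a general map $g:\Kc_{n-1}\to E_{n-2}^{\oplus(s-n)}$; such maps generate the corresponding sheaf of homomorphisms. On $X^\circ$, $\Rc$ is a subbundle of $\Kc_{n-1}$, and non-surjective maps $\CC^s\to\CC^{s-n}$ have codimension $n+1$. So $g|_\Rc$ is surjective on $X^\circ$. At $x$, the map of fibers $\Rc(x)\to\Kc_{n-1}(x)$ has kernel $\on{Tor}_n(\Oc_x,\Oc_x)=\CC$. Its rank is $s-1\geq s-n$, so $g|_\Rc$ is surjective at $x$ too.

Now replace $\Kc_{n-2}$ by $\Kc_{n-2}\oplus E_{n-2}^{\oplus(s-n)}$ and $\delta_{n-1}$ by $(\delta_{n-1},g)$, and extend the next map by zero. The sequence stays exact. Its kernel on the left is $\ker(g|_\Rc)$, which is locally free of rank $n$. \qed

\begin{thm}\label{thm:SL}
We have $\Lambda=\ZZ\ch_{n+1}+D$ in each of the following cases:

(a) $X$ is arbitrary and $G=SL_r$, with $r\leq n$ or $r>2n$;

(b) $H^1(X,\Oc)=0$ and $G=GL_r$, with $r\leq n$ or $r\geq2n$;

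(c) $X=\PP^n$ and $G$ is any $GL_r$, or any $SL_r$ other than $SL_{n+1}$ with $n$ odd.
\end{thm}

\pf In all cases $D=\Dec$, and the right side lies in $\Lambda$ by Theorem \ref{thm:exist}. For $r\leq n$ it is all of $I^{n+1}$. For $r>n$ we need a bundle as in Proposition \ref{prop:resolution}.

In (a) and (b), Lemma \ref{lem:small} gives $E_i$ of total rank at most $2n$. In (c), the Koszul resolution gives $E_i=\Oc(-i)$, of total rank $n+1$. Complete them by a sum $E'$ of line bundles, chosen so that $\det E$ is trivial if $G=SL_r$. In the remaining case, $SL_{n+1}$ with $n$ even, twist the Koszul resolution by $\Oc(n/2)$. \qed

\subsection{Surfaces}

\begin{thm}\label{thm:surface}
Let $X$ be a surface and let $G$ be semisimple and simply connected. Then $P\in I^3$ is a level if and only if it is integral on $\pi_5(G)=\pi_6(BG)$.
\end{thm}

\pf The space $I^3$ has a basis formed by the $\ch_3$ of the simple factors $SL_r$, $r\geq3$. By Bott periodicity, $P$ is integral on $\pi_5(G)$ exactly when its coordinates are integers. Such $P$ are levels. For the converse, we restrict to a subgroup $SL_3$ of one factor. So let $G=SL_3$, and let $\ell\ch_3$ be a level.

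Choose a very ample $\Lc$ with $H^2(X,\Lc^2)=0$. Let $e_{ij}$ be the matrix units, so that
\[
e=e_{12}+e_{23},\qquad t:=(\ad e)^2e_{31}=\on{diag}(1,-2,1).
\]
Theorem \ref{thm:quant}, with $N=1$, gives $\ell\deg\Lc\in\ZZ$.

Let $\mathcal I_x$ be the ideal of $x$. As $H^2(X,\Lc^2)=0$, Serre's construction gives a locally free extension
\[
0\to\Lc\lra\Rc\lra\mathcal I_x\otimes\Lc^{-1}\to0.
\]
Put $E=\Rc\oplus\Oc$. Over $X^\circ$ it is obtained from $\Lc\oplus\Oc\oplus\Lc^{-1}$ by regluing with matrices $1+\eta\, e_{13}$, where the $\eta$ are local sections of $\Lc^2$. These matrices commute with $t$ and with
\[
\aen=H^0(\Lc)e_{12}\oplus H^0(\Lc)e_{23}\oplus H^0(\Lc^2)e_{13}.
\]
By Hartogs' theorem, $t$ and $\aen$ lie in $\hen$. The supertrace of $t$ is $\chi(\Rc)-2\chi(\Oc)=\deg\Lc-1$. If $t$ is null, then $\ell(\deg\Lc-1)\in\ZZ$, and hence $\ell\in\ZZ$.

To prove that $t$ is null, grade $\gen\otimes\Lambda^\bullet\aen$ by $\rho$. The regluing does not lower the degree, so $\Cc(\aen)|_{X^\circ}$ has a finite decreasing filtration. Its quotients $\on{gr}^k$ are the homogeneous summands of the analogous complex for $\Lc\oplus\Oc\oplus\Lc^{-1}$. The section $t$ lies in filtration $0$, and it vanishes in $\HH^0(X^\circ,\on{gr}^0)$ by Lemma \ref{lem:koszul}. So it suffices to show that $\HH^0(X^\circ,\on{gr}^k)=0$ for $k>0$. By \eqref{eq:licht}, it is enough that $\on{gr}^k$ be exact in homological degrees $0$ and $1$, and this can be checked on fibers.

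The fiber at a point computes the degree $k$ part of $H_\bullet(\aen,\gen)$. Here $\aen$ acts through evaluation at the point, which maps it onto the strictly upper triangular matrices. The module $\gen$ is generated by its lowest weight vector $e_{31}$, of degree $-2$. By the standard presentation of an irreducible module, the annihilator of $e_{31}$ in the enveloping algebra of $\aen$ is generated, as a left ideal, by the kernel of evaluation and by the squares of homogeneous lifts of $e_{12}$ and $e_{23}$. These generators have degree at most $2$. So $H_0(\aen,\gen)$ and $H_1(\aen,\gen)$ lie in degrees $\leq0$. \qed

\subsection{Dependence on the variety}

\begin{lem}\label{lem:pfaff}
Let $X=\PP^n$. Suppose that $n\equiv3\bmod4$ and $\phi$ is symplectic, or that $n\equiv1\bmod4$ and $\phi$ is orthogonal. Then $\frac12P_\phi$ is an integrable level.
\end{lem}

\pf Let $H\subset X^\circ$ be a projective hypersurface of degree $(n+1)/2$, and put $L'=\det R\Gamma(X,\phi(\Ec)(-H))$. It differs from $\dt^\phi$ by $\det R\Gamma(H,\phi(\Ec))$, which is defined on $\Mc^\circ$. So $\del L'=\del\dt^\phi$.

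By \eqref{eq:degree}, $\deg_\Sigma L'$ is the integral of $\ch(\phi(\Ec))\wh A$ over the spin manifold $X\times\Sigma$. Such an integral is even for a real bundle in dimension $4$ modulo $8$ \cite{AH}. It is also even for a quaternionic bundle in dimension $0$ modulo $8$, as one sees by taking the product with the Hopf bundle on $S^4$. Now apply Lemma \ref{lem:root}. \qed

\begin{thm}\label{thm:Sp}
(a) Let $G=Sp_{2r}$, with $n$ odd and $r\geq2^n$. Then
\[
\Lambda(G,\PP^1\times\PP^{n-1})=\ZZ\ch_{n+1}+D.
\]

(b) If moreover $n\equiv3\bmod4$, then $\Lambda(G,\PP^n)=\frac12\ZZ\ch_{n+1}+D$.

(c) We have $\Lambda(G_2,\PP^5)=\frac12\ZZ\ch_6+D$, where $\ch_6$ refers to the $7$-dimensional representation.
\end{thm}

\pf In each case the right side lies in $\Lambda$, by Theorem \ref{thm:exist} and Lemma \ref{lem:pfaff}. Also $I^{n+1}=\CC\ch_{n+1}\oplus D$. Let $L$ have level $\ell\ch_{n+1}+P'$, with $P'\in D$.

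(a) The bundle $\Vc=\Oc(1,0)\oplus\Oc(0,1)^{\oplus(n-2)}\oplus\Oc(1,1)$ has a section whose zero scheme is $x$. Its determinant is the square of $\Rc=\Oc(1,(n-1)/2)$. So the Koszul resolution of $\Oc_x$ with terms $\Kc_i=\Lambda^i\Vc^*\otimes\Rc$ satisfies $\Kc_{n-i}\simeq\Kc_i^*$. Hence $E=\bigoplus\Kc_i\oplus\Oc^{\oplus(r-2^n)}$ has trivial determinant.

On the symplectic bundle $E\oplus E^*$ consider $t_i=\Id_{\Kc_i}-\Id_{\Kc_i^*}$. By Lemma \ref{lem:integral}, $w_L(t_i)\in\ZZ$. The restriction of $\ch_{n+1}$ to $SL_r\subset Sp_{2r}$ is $2\ch_{n+1}$, so Proposition \ref{prop:resolution} gives
\[
\sum(-1)^iw_L(t_i)=2\ell.
\]
The isotropic summand $\Kc_i\oplus\Kc_{n-i}^*$ is isomorphic to $\Kc_i\otimes\CC^2$. This gives a subalgebra $\mathfrak{gl}_2\subset\hen$, in which $t_i+t_{n-i}=\on{diag}(1,-1)$ is a commutator. Therefore $w_L(t_{n-i})=-w_L(t_i)$. Since $n$ is odd, the displayed sum is twice the sum over even $i$. So $\ell\in\ZZ$.

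(b) Restriction to $SL_r$ and Theorem \ref{thm:SL}(c) give $2\ell\in\ZZ$.

(c) Take $N=1$ and $\Lc=\Oc(1)$ in \S\ref{subsec:principal}. By \eqref{eq:trace}, the line $(\ad e)^5\gen(-5)$ is the orthogonal complement of $\rho$ in the Cartan subalgebra. It contains the element $t\in Q^\vee$ with values $5,-4,1$ on the positive short roots of heights $1,2,3$. We find
\[
w_t(\ch_6)=2\,(5-4\cdot2^5+3^5)/5!=2.
\]
So $2\ell\in\ZZ$. \qed

\end{document}
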